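\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{fullpage,amssymb,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\BB}{\mathsf{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\proj}{Proj}

\title{Phase transitions for projections and sections of $\ell_p$ balls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Szarek's inequality (1976), the smallest hyperplane projection of the cross-polytope is the one along $(1,1,0,\dots,0)$. We prove that this direction is optimal for the $\ell_q^n$ ball for every $n$ and every $1\le q\le\frac43$. The value $\frac43$ is sharp and replaces the bound $1+10^{-12}$ of Eskenazis, Nayar and Tkocz. For $\frac43<q<2$ we find the best dimension-free lower bound. In all sufficiently large dimensions, we also determine the minimal projections for every $1<q<2$ and the maximal sections of $\ell_p^n$ balls for every $p>2$. This confirms two conjectures of the same authors in all but finitely many dimensions.
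\end{abstract}

\maketitle

\section{Introduction}

For $p\in[1,\infty]$ and $n\ge2$, let $\BB_p^n=\{x\in\R^n:\|x\|_p\le1\}$. We study the hyperplanes through the origin which give the extremal sections and projections of these bodies; the history of the problem is surveyed in \cite{NT}. The competing normal vectors are
\[
a^{(k)}=\frac{e_1+\dots+e_k}{\sqrt k},\qquad 1\le k\le n.
\]
Uniqueness of an extremizer is always meant up to permutations and sign changes.

\subsection{Sections}
The theorems of Meyer and Pajor \cite{MP}, Koldobsky \cite{Kol} and Ball \cite{Ball} leave one question about the sections of $\BB_p^n$.
\begin{center}
\emph{Question 1. Given $2<p<\infty$, which unit vectors $a$ maximize $\vol(\BB_p^n\cap a^\perp)$?}
\end{center}
Ball's answer for the cube is $a^{(2)}$. Oleszkiewicz \cite{Ole} found that $a^{(n)}$ does better for large $n$ when $2<p<p_0$, where $p_0=26.265\ldots$ solves $2^{2/p}\Gamma(1/p)^3=\pi p^2\Gamma(3/p)$. Eskenazis, Nayar and Tkocz \cite{ENT} proved that $a^{(2)}$ is optimal for $p\ge10^{15}$. They conjectured that in each dimension $n\ge3$ the maximizer jumps from $a^{(n)}$ to $a^{(2)}$ at a single value of $p$ \cite[Conjecture~2]{ENT}.

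Following work of K\"onig \cite{Kon2}, Brazitikos and Eskenazis \cite{BE} recently proved that $a^{(2)}$ is optimal for all $p\ge p_0$. For $2<p<p_0$, they showed that $a^{(n)}$ is asymptotically optimal as $n\to\infty$, which does not identify the maximizer in any given dimension. Our first theorem does so when the dimension is large.

\begin{theorem}\label{thm:sec}
There is an absolute constant $n_0$ such that for every $n\ge n_0$ there is a unique $p_0(n)>2$ with
\[
\max_{|a|=1}\vol(\BB_p^n\cap a^\perp)=
\begin{cases}
\vol\big(\BB_p^n\cap (a^{(n)})^\perp\big),&2<p\le p_0(n),\\
\vol\big(\BB_p^n\cap (a^{(2)})^\perp\big),&p\ge p_0(n).
\end{cases}
\]
The maximizer is unique for $2<p<p_0(n)$, and $0<p_0-p_0(n)=O(1/n)$.
\end{theorem}

\subsection{Projections}
After the work of Szarek \cite{Sz} and of Barthe and Naor \cite{BN}, the corresponding question for projections is the following.
\begin{center}
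\emph{Question 2. Given $1<q<2$, which unit vectors $a$ minimize $\vol(\proj_{a^\perp}\BB_q^n)$?}
\end{center}
Szarek's answer for $q=1$ is $a^{(2)}$; see \cite{TT} for a recent short proof. Barthe and Naor observed that $a^{(n)}$ does better for large $n$ when $\frac43<q<2$, and K\"onig \cite{Kon1} estimated how large $n$ has to be. As far as we know, the optimality of $a^{(2)}$ has been established only for $q\le1+10^{-12}$ \cite[Theorem~3]{ENT}. Our main result closes this gap.

\begin{theorem}\label{thm:proj}
Let $n\ge2$ and let $a$ be a unit vector in $\R^n$. If $1<q\le\frac43$, then
\[
\vol(\proj_{a^\perp}\BB_q^n)\ge\vol\big(\proj_{(a^{(2)})^\perp}\BB_q^n\big),
\]
and $a^{(2)}$ is the unique minimizer. If $\frac43<q<2$, then
\[
\frac{\vol(\proj_{a^\perp}\BB_q^n)}{\vol(\BB_q^{n-1})}>\sqrt{\frac{2(q-1)}{q\sin(\pi/q)}}
=\lim_{k\to\infty}\frac{\vol\big(\proj_{(a^{(k)})^\perp}\BB_q^k\big)}{\vol(\BB_q^{k-1})}.
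\]
\end{theorem}

We also prove \cite[Conjecture~4]{ENT} in large dimensions.

\begin{theorem}\label{thm:proj-n}
There is an absolute constant $n_0$ such that for every $n\ge n_0$ there is a unique $q_0(n)\in(1,2)$ with
\[
\min_{|a|=1}\vol(\proj_{a^\perp}\BB_q^n)=
\begin{cases}
\vol\big(\proj_{(a^{(2)})^\perp}\BB_q^n\big),&1\le q\le q_0(n),\\
\vol\big(\proj_{(a^{(n)})^\perp}\BB_q^n\big),&q_0(n)\le q\le2.
\end{cases}
\]
The minimizer is unique for $q_0(n)<q<2$, and $0<q_0(n)-\frac43=O(1/n)$.
\end{theorem}

The constant $n_0$ comes from a compactness argument. We do not estimate it, and we do not settle the two conjectures for $n<n_0$.

\subsection{Methods}
Both volumes are integrals of products of characteristic functions. In the variable $v=u^2/2$, where $u$ is the frequency, these characteristic functions solve a delay equation $h'(v)=-\E h(Wv)$ with $0<W<1$. The equation makes $h$ log-concave up to its first zero and gives close bounds for it on both sides. Let $a_1$ be the largest coordinate of $a$ in absolute value.

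\smallskip\noindent\emph{Case 1. No coordinate dominates: $a_1^2\le\frac12$.}
As in the proofs of Haagerup \cite{Haa} and Ball, the problem reduces to an integral of $|h|^s$ for $s\ge2$. We treat the first arch of $h$ through its distribution function, an idea of Nazarov and Podkorytov \cite{NP}. The rest of the integral is controlled by the exact value at $s=2$ and a uniform bound on $|h|$.

\smallskip\noindent\emph{Case 2. One coordinate dominates: $a_1^2>\frac12$.}
We split off the largest summand and double each of the two parts, which leads back to Case~1. The remainder is a squared $L_2$ distance; for projections it is the energy distance (see \cite{SR}). Log-concavity shows that it exceeds its Gaussian counterpart, and this pays for the imbalance between the two parts. No induction on the dimension is needed.

\smallskip
Theorems \ref{thm:sec} and \ref{thm:proj-n} follow from the equality cases of these bounds and a local analysis near $a^{(2)}$ and $a^{(n)}$.

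Several ideas are taken from the treatment of sections in \cite{BE}. That paper writes ratios of Taylor coefficients as beta moments, which is the computation behind Lemma~\ref{lm:delay}, and proves the upper bound in \eqref{eq:env} for sections on a bounded interval. In Case~2 it uses doubling together with H\"older's inequality, as well as Barthe's Brascamp--Lieb bound. Theorem~\ref{thm:sec} relies on two theorems of \cite{BE}, quoted in Section~\ref{sec:sec}. Theorems \ref{thm:proj} and \ref{thm:proj-n} do not depend on them.

\section{Preliminaries}

Throughout the paper,
\[
0<t<\tfrac12,\qquad p=\frac1t,\qquad q=\frac1{1-t},\qquad \e=1-2t,
\]
and $T_b$ is a gamma random variable with density $x^{b-1}e^{-x}/\Gamma(b)$.

\subsection{Probabilistic representations}
Let $Y$ and $X$ be the symmetric random variables of variance one for which $|Y|$ is a multiple of $T_t^{\,t}$ and $|X|$ is a multiple of $T_{1-t}^{\,t}$. Before rescaling, their densities are proportional to $e^{-|x|^p}$ and $|x|^{p-2}e^{-|x|^p}$. Let $Y_j$, $X_j$ be independent copies, and write $f_\xi$ for the density of $\xi$. By \cite{MP} and \cite[Proposition~2]{BN} (see also \cite[Section~2]{ENT}), every unit vector $a$ satisfies
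\begin{equation}\label{eq:rep}
\frac{\vol(\BB_p^n\cap a^\perp)}{\vol(\BB_p^{n-1})}=G\sqrt{2\pi}\,f_{\sum a_jY_j}(0),\qquad
\frac{\vol(\proj_{a^\perp}\BB_q^n)}{\vol(\BB_q^{n-1})}=g\sqrt{\frac\pi2}\,\E\Big|\sum_ja_jX_j\Big|,
\end{equation}
where
\[
G^2=\frac{6\,\Gamma(1+t)^3}{\pi\,\Gamma(1+3t)},\qquad g^2=\frac{2t}{\sin\pi t}.
\]
For $n=2$ the two ratios equal $1/\|a\|_p$ and $\|a\|_p$.

We put $Z=Y$ when discussing sections and $Z=X$ when discussing projections, and set $h(v)=\E\cos(\sqrt{2v}\,Z)$ for $v\ge0$. To include limits of sums, consider the set
\[
\K=\Big\{x=(x_1,x_2,\dots):\ x_1\ge x_2\ge\dots\ge0,\ \sum_{j\ge1}x_j\le1\Big\},
\]
which is compact in the product topology. For $x\in\K$ let $x_0=1-\sum_{j\ge1}x_j$ and define
\[
\Pi_x(v)=e^{-x_0v}\prod_{j\ge1}h(x_jv),\quad
S(x)=\frac1{\sqrt\pi}\int_0^\infty\frac{\Pi_x(v)}{v^{1/2}}\dd v,\quad
P(x)=\frac1{2\sqrt\pi}\int_0^\infty\frac{1-\Pi_x(v)}{v^{3/2}}\dd v.
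\]
If $x$ lists the numbers $a_j^2$ in nonincreasing order, the standard Fourier formulas show that the ratios in \eqref{eq:rep} equal $G\,S(x)$ and $g\,P(x)$. Let $d_k\in\K$ correspond to $a^{(k)}$. The point $x=0$ corresponds to a Gaussian, and
\[
S(0)=P(0)=1,\qquad S(d_2)=2^{\e/2}/G,\qquad P(d_2)=2^{-\e/2}/g.
\]

The function $G$ is decreasing in $t$, and $(\log G)''<0$ by the triplication formula. Also $(\log g)''=\frac12(\pi^2\sin^{-2}\pi t-t^{-2})\ge\frac{\pi^2}6$. As $t\to\frac12$,
\begin{equation}\label{eq:half}
\log G=\tfrac\e2+O(\e^2),\qquad \log g=-\tfrac\e2+O(\e^2).
\end{equation}
Thus $-\log S(d_2)$ and $\log P(d_2)$ are strictly concave in $t$ and vanish at $t=\frac12$. Their other zeros are $t_0=1/p_0$ and $\frac14$, respectively.

\subsection{A delay equation}

\begin{lemma}\label{lm:delay}
Let $W=B^{2t}$, where $B$ has the beta distribution with parameters $(3t,\e)$ if $Z=Y$, and $(t,\e)$ if $Z=X$. Then
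\begin{equation}\label{eq:delay}
h'(v)=-\E h(Wv),\qquad v\ge0.
\end{equation}
\end{lemma}

\begin{proof}
The function $h$ is entire. Comparing Taylor coefficients, we have to check that $\E W^k=\E Z^{2k+2}/((2k+1)\E Z^{2k})$ for $k\ge0$. Both sides equal $1$ at $k=0$. Up to factors independent of $k$, both are $\Gamma(3t+2kt)/\Gamma(1+t+2kt)$ if $Z=Y$, and both are $\Gamma(t+2kt)/\Gamma(1-t+2kt)$ if $Z=X$.
\end{proof}

Put $\rho=\E W=\frac13\E Z^4$ and $\eta=1-\rho>0$. Since $W\ge B$ and $\Gamma$ is log-convex,
\begin{align}
Z=Y:&\quad\rho=\frac{3\,\Gamma(1+t)\Gamma(1+5t)}{5\,\Gamma(1+3t)^2},\qquad\eta\le\min\Big\{\frac25,\frac{\e}{1+t}\Big\},\label{eq:etaY}\\
Z=X:&\quad\rho=\frac{\Gamma(1-t)\Gamma(1+3t)}{3\,\Gamma(1+t)^2},\qquad\eta\le\min\Big\{\frac23,\frac{\e}{1-t}\Big\}.\label{eq:etaX}
\end{align}
From $|h|\le1$ and \eqref{eq:delay} we get $|h'|,|h''|\le1$. Hence $\delta(v)=-h'(v)-h(v)=\E[h(Wv)-h(v)]$ satisfies
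\begin{equation}\label{eq:delta}
|\delta(v)|\le\eta v,\qquad|\delta'(v)|\le\eta(1+v),\qquad\text{and so}\qquad|h(v)-e^{-v}|\le\tfrac12\eta v^2.
\end{equation}

\begin{lemma}\label{lm:arch}
The function $h$ has a first positive zero $z$ and is strictly decreasing on $[0,z/\rho]$. On $[0,z)$, the function $L=-\log h$ satisfies $L''\ge\eta$. The first arch $H=h\mathbf 1_{[0,z]}$ satisfies
\begin{equation}\label{eq:env}
1-\int_0^ve^{-\rho w}\dd w\le H(v)\le(1-\eta v)_+^{1/\eta}.
\end{equation}
If $V:(0,\infty)\to(0,z)$ is the inverse of $L$, then $R(\lambda)=\sqrt{\lambda/V(\lambda)}$ is increasing, $R>1$, and
\begin{equation}\label{eq:R}
\frac{\eta\lambda}{1-e^{-\eta\lambda}}\le R(\lambda)^2\le\min\Big\{1+\eta\,\frac{e^\lambda-1-\lambda}{\lambda},\ 1+\frac{\eta\lambda}2+\frac{\lambda^2}{12}\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
Allow $z=\infty$ for now. On $[0,z)$ we have $h'<0$, and
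\[
L'(v)=\E e^{L(v)-L(Wv)}\ge1,\qquad L''(v)=\E\big[(L'(v)-WL'(Wv))\,e^{L(v)-L(Wv)}\big].
\]
Thus $L''(0)=\eta$, and $L''(v)\ge\eta$ whenever $L'$ is nondecreasing on $[0,v]$. So $L''$ cannot have a first zero, and $L''\ge\eta$ on $[0,z)$. In particular, $R$ increases from $R(0+)=1$. Convexity gives $L(Wv)\le WL(v)$, so $L'\ge e^{\eta L}$ by Jensen's inequality. Integrating, we get $z\le1/\eta$, the upper bound in \eqref{eq:env} and the lower bound in \eqref{eq:R}.

Let $z'\in(z,\infty]$ be the first zero of $h'$. Up to $z'$ we have $h''(v)=-\E[Wh'(Wv)]>0$. If $z'$ is finite, then $0=\E h(Wz')\ge h(\rho z')$, whence $z'\ge z/\rho$.

On $[0,z]$, convexity of $h$ gives $h(Wv)\le1-W+Wh(v)$, so $-h'\le\eta+\rho h$. This integrates to the lower bound in \eqref{eq:env}. With $w=1-e^{-\lambda}$, it also gives
\[
V(\lambda)\ge\int_0^\lambda\frac{\mathrm dy}{1+\eta(e^y-1)}=\int_0^w\frac{\mathrm dy}{1-\rho y}.
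\]
Apply Jensen's inequality to each integral. The first yields the first upper bound in \eqref{eq:R}. The second yields $V(\lambda)\ge w/(1-\rho w/2)$, that is, $R^2\le\frac{\eta\lambda}2+\frac\lambda2\coth\frac\lambda2$. Finally, $\frac\lambda2\coth\frac\lambda2\le1+\frac{\lambda^2}{12}$.
\end{proof}

By \eqref{eq:env}, $z\ge\log(1/\eta)/(1-\eta)$, which is decreasing in $\eta$. Therefore
\begin{equation}\label{eq:z}
z>1.2\ \text{ always},\qquad z>1.52\ \text{ if }\eta\le\tfrac25,\qquad z>1.84\ \text{ if }\eta\le\tfrac14.
\end{equation}
Let $\nu_s$ be the law of $T_{1/2}/s$, with density $\sqrt{s/(\pi\lambda)}\,e^{-s\lambda}$. Since $H(v)^s=\int_0^\infty\mathbf 1_{\{V(\lambda)>v\}}se^{-s\lambda}\dd\lambda$, Fubini's theorem gives
\begin{equation}\label{eq:layer}
\sqrt{\frac s\pi}\int_0^\infty\frac{H^s}{v^{1/2}}\dd v=\int\frac{2s\lambda}{R}\dd\nu_s,\qquad
\frac1{2\sqrt{\pi s}}\int_0^\infty\frac{1-H^s}{v^{3/2}}\dd v=\int R\dd\nu_s.
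\end{equation}
We shall also use Watson's inequality \cite{Wat}: $\Gamma(N+1)/\Gamma(N+\frac12)\ge\sqrt{N+1/4}$ for $N\ge0$.

\subsection{Continuity and Brascamp--Lieb estimates}
There is $c\in(0,1)$ such that, for $\frac1{30}\le t\le\frac12$ and $v\ge0$,
\begin{equation}\label{eq:decay}
|h(v)|\le(1+cv)^{-1}\ \text{ if }Z=Y,\qquad|h(v)|\le(1+cv)^{-1/2}\ \text{ if }Z=X.
\end{equation}
For small $v$ this follows from \eqref{eq:delta}. For large $v$ it follows by integration by parts, as $\|f_Y''\|_1$ and $\|f_X'\|_1$ are uniformly bounded. In between it follows by compactness, as $|h(v)|<1$.

By \eqref{eq:delta}, replacing $h(x_jv)$ with $e^{-x_jv}$ for all $j>k$ changes $\Pi_x(v)$ by at most $v^2/(2k)$. Hence $\Pi_x(v)$ is continuous in $(t,x)$. We always have $0\le1-\Pi_x(v)\le\min\{v,2\}$, and for $Z=Y$ the bound \eqref{eq:decay} gives $|\Pi_x(v)|\le(1+cv)^{-1}$. So $P$ is continuous in $(t,x)$, and so is $S$ for $t\ge\frac1{30}$, the only range in which we use it.

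\begin{lemma}\label{lm:BL}
Let $\theta(\beta)=\beta-\beta\log\beta$, an increasing function on $[0,1]$. For $x\in\K$,
\[
G\,S(x)\le e^{\e\theta(1-x_1)/2},\qquad g\,P(x)\ge e^{-\e\theta(1-x_1)/2}.
\]
\end{lemma}

\begin{proof}
By continuity we may assume that $x$ comes from a unit vector $a\in\R^n$ with all $c_j=1-a_j^2$ positive. Put $\Theta=-\sum c_j\log c_j$. As $-c_j\log c_j\le1-c_j$, we have $\Theta\le\theta(1-x_1)$. The bound $G\,S(x)\le e^{\e\Theta/2}$ is due to Barthe \cite[Section~3.3]{Bar2}; see \cite[Proposition~3]{BE}.

The dual bound is obtained similarly. The unit vectors $u_j=c_j^{-1/2}\proj_{a^\perp}e_j$ satisfy $\sum c_ju_j\otimes u_j=\mathrm{Id}$ on $a^\perp$. In this situation the reverse Brascamp--Lieb inequality \cite{Bar1} states that $\int f\ge\prod(\int f_j)^{c_j}$ for nonnegative integrable functions with $f(\sum c_jy_ju_j)\ge\prod f_j(y_j)^{c_j}$ for all $y\in\R^n$. Take $f=\exp(-\|\cdot\|^q)$, where the norm has unit ball $\proj_{a^\perp}\BB_q^n$, and $f_j(y)=\exp(-c_j^{q/2-1}|y|^q)$. We obtain
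\[
\Gamma\big(1+\tfrac{n-1}q\big)\vol(\proj_{a^\perp}\BB_q^n)\ge\big(2\Gamma(1+\tfrac1q)\big)^{n-1}\prod_jc_j^{c_j\e/2},
\]
which says that $g\,P(x)\ge e^{-\e\Theta/2}$.
\end{proof}

\subsection{Splitting off the largest coordinate}\label{sec:split}
Let $x\in\K$ with $\frac12<x_1<1$, and write
\[
\alpha=x_1,\qquad\beta=1-\alpha,\qquad\psi(v)=e^{-x_0v}\prod_{j\ge2}h(x_jv).
\]
Let $x'\in\K$ list each of the numbers $x_j/(2\beta)$, $j\ge2$, twice. Then $x'_1\le\frac12$ and
\begin{equation}\label{eq:split}
2\Pi_x(v)=\Pi_{d_2}(2\alpha v)+\Pi_{x'}(2\beta v)-\big(\psi(v)-h(\alpha v)\big)^2,
\end{equation}
since the first two terms on the right are $h(\alpha v)^2$ and $\psi(v)^2$.

\begin{lemma}\label{lm:split}
If $h\le0$ on $[z,\alpha z/\beta]$, in particular if $\alpha/\beta\le1/\rho$, then
\[
|\psi(v)-h(\alpha v)|\ge H(\beta v)-H(\alpha v)\ge0,\qquad v\ge0.
\]
\end{lemma}

\begin{proof}
Only $v<z/\beta$ matters. For such $v$ we have $L(x_jv)\le\frac{x_j}\beta L(\beta v)$ for $j\ge2$, and $x_0v\le\frac{x_0}\beta L(\beta v)$. Thus $\psi(v)\ge H(\beta v)$, while $h(\alpha v)\le H(\alpha v)$ by assumption.
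\end{proof}

\section{Sections}\label{sec:sec}

Here $Z=Y$. Define $\Psi(s)=\sqrt{s/\pi}\int_0^\infty|h(v)|^sv^{-1/2}\dd v$, so that $\Psi(2)=S(d_2)$. In our normalization, Theorems 1(A) and 7 of \cite{BE} read as follows.

\begin{theorem}[Brazitikos--Eskenazis]\label{thm:BE}
If $p\ge p_0$, then $a^{(2)}$ maximizes $\vol(\BB_p^n\cap a^\perp)$ for every $n\ge2$. For all $p>2$ and $s\ge2$, we have $\Psi(s)\le\max\{\Psi(2),1\}$.
\end{theorem}

For Theorem \ref{thm:sec} we need to know all the points of $\K$ at which the Gaussian value is reached.

\begin{proposition}\label{prop:sec}
Let $t_0\le t<\frac12$ and $x\in\K$. Then $S(x)<1$, unless $x=0$ or $(t,x)=(t_0,d_2)$.
\end{proposition}

In the rest of this section $t\ge t_0$, so $\Psi(2)\le1$.

\subsection{An ancillary result}

\begin{lemma}\label{lm:Psi}
We have $\Psi(s)<1$ for $s\ge4$.
\end{lemma}

\begin{proof}
By \eqref{eq:layer}, $\Psi(s)=1-U(s)+I(s)$, where
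\[
U(s)=\int2s\lambda\Big(1-\frac1R\Big)\dd\nu_s,\qquad I(s)=\sqrt{\frac s\pi}\int_z^\infty\frac{|h|^s}{v^{1/2}}\dd v.
\]
Let $N=s/\eta\ge10$. The upper bound in \eqref{eq:env} and Watson's inequality give
\[
U(s)\ge1-\frac{\sqrt N\,\Gamma(N+1)}{\Gamma(N+3/2)}\ge1-\Big(1+\frac3{4N}\Big)^{-1/2}\ge\frac{0.35\,\eta}s.
\]
From $\Psi(2)\le1$, the inequality $1-1/R\le(R^2-1)/2$ and \eqref{eq:R}, we get
\[
I(2)\le U(2)\le2\eta\int(e^\lambda-1-\lambda)\dd\nu_2=2\eta\big(\sqrt2-\tfrac54\big)<0.33\,\eta.
\]
The density $f_Y$ is unimodal with maximum $1/(G\sqrt{2\pi})$, so integration by parts gives $h(v)^2\le1/(\pi G^2v)$. Moreover $G^2z>1.8$ by \eqref{eq:z}: for $t\ge\frac13$ we have $\eta\le\frac14$ and $G\ge1$, and for $t\le\frac13$ we have $G^2\ge2^\e\ge2^{1/3}$. Thus $h^2<0.177$ on $[z,\infty)$, and for $s\ge4$,
\[
I(s)\le\sqrt{s/2}\cdot0.177^{s/2-1}I(2)\le\frac{1.01}s\,I(2)<U(s).\qedhere
\]
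\end{proof}

\subsection{Proof of Proposition \ref{prop:sec}}

\subsubsection{No coordinate dominates}
Let $x_1\le\frac12$. The weighted AM--GM inequality gives
\begin{equation}\label{eq:amgm}
\Pi_x(v)\le x_0e^{-v}+\sum_{j\ge1:\,x_j>0}x_j|h(x_jv)|^{1/x_j}.
\end{equation}
Hence $S(x)\le x_0+\sum x_j\Psi(1/x_j)\le1$ by Theorem \ref{thm:BE}. Suppose that $S(x)=1$ and $x\ne0$. Then $\Pi_x\ge0$, and the functions averaged with positive weight in \eqref{eq:amgm} coincide. Comparing their first zeros gives $x=d_k$ for some $k$. This $k$ is even because $h$ changes sign at $z$. Lemma \ref{lm:Psi} forces $k=2$, and then $t=t_0$.

\subsubsection{One coordinate dominates}
Let $\alpha=x_1>\frac12$. We use the values
\[
G^{-2}=0.6462\ldots\ \text{ at }t=\tfrac14,\qquad G^{-2}=0.52776\ldots\ \text{ at }t=\tfrac1{24}.
\]
By concavity, $\e^{-1}\log G^2$ is increasing in $t$. For $t\ge\frac14$ it therefore exceeds $0.87>\theta(\frac12)$, and Lemma \ref{lm:BL} gives $S(x)<1$. Assume now that $t\le\frac14$. Convolution does not increase the maximum of a density, so $S(x)\le1/(G\sqrt\alpha)$, and we may assume that $\alpha\le G^{-2}$. With the notation of Section \ref{sec:split}, the previous case gives $S(x')\le1$.

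\smallskip\noindent$\bullet$ Let $\frac1{24}\le t\le\frac14$. The function $G^{-2}+2^{\e-2}$ is convex in $t$ and less than $0.9999$ at both endpoints. Hence $4\alpha\beta\ge4G^{-2}(1-G^{-2})>2^\e G^{-2}=S(d_2)^2$. By the Cauchy--Schwarz inequality,
\[
S(x)^2\le\frac{S(d_2)}{\sqrt{2\alpha}}\cdot\frac{S(x')}{\sqrt{2\beta}}<1.
\]

\noindent$\bullet$ Let $t_0\le t\le\frac1{24}$. Then $\alpha\le0.528$. Since $0.885<\Gamma\le1$ on $[1,2]$, \eqref{eq:etaY} gives $\rho<0.77$, so Lemma \ref{lm:split} applies. The lower bound in \eqref{eq:env} with $\rho\ge\frac35$ gives $\int H\ge\frac53(1-\frac23\log\frac52)>0.648$.

We claim that $z<1.7$. Integration by parts shows that $h(v)$ has the sign of $\E\sin(\sqrt{6v}\,Q)$, where $Q=T_1^{\,t}\sqrt{\Gamma(1+t)/\Gamma(1+3t)}$. Here $\E Q=G\sqrt{\pi/6}>0.996$, and $\E Q^2\le1$ by log-convexity of $\Gamma$. The inequality $\sin\xi\le\xi+\xi^2/\pi$ holds for all real $\xi$. Taking $\xi=\pi-\sqrt{6v}\,Q$, we get
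\[
\E\sin(\sqrt{6v}\,Q)\le2\pi-2.988\sqrt{6v}+6v/\pi,
\]
which is negative at $v=1.7$. This proves the claim.

Put $\zeta=\alpha-\beta\in(0,0.056]$. The function $H(\beta v)-H(\alpha v)$ is supported in $[0,z/\beta]$ and has integral $\frac{\zeta}{\alpha\beta}\int H\ge4\zeta\int H$. By Lemma \ref{lm:split} and the Cauchy--Schwarz inequality,
\[
\frac1{\sqrt\pi}\int_0^\infty\frac{(\psi(v)-h(\alpha v))^2}{v^{1/2}}\dd v\ge\frac{(4\cdot0.648\,\zeta)^2}{\sqrt\pi\cdot\frac23(1.7/0.472)^{3/2}}>0.83\,\zeta^2.
\]
Now \eqref{eq:split} yields $2S(x)\le(1+\zeta)^{-1/2}+(1-\zeta)^{-1/2}-0.83\,\zeta^2\le2-0.07\,\zeta^2<2$.\qed

\section{Projections}

Here $Z=X$. We prove the following form of Theorem \ref{thm:proj}.

\begin{proposition}\label{prop:proj}
Let $0<t<\frac12$ and $x\in\K\setminus\{0,d_2\}$. Then $P(x)>\min\{1,P(d_2)\}$.
\end{proposition}

Theorem \ref{thm:proj} follows, because $P(d_2)\le1$ exactly when $t\le\frac14$, that is $q\le\frac43$, and $P(d_k)\to P(0)=1$.

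\subsection{Ancillary results}
Logarithmic differentiation of \eqref{eq:etaX} shows that $\eta$ decreases in $t$. Evaluating it at three points gives
\begin{equation}\label{eq:etaval}
\eta>0.54\ \text{ for }t\le\tfrac14,\qquad\eta>0.4339\ \text{ for }t\le\tfrac13,\qquad\eta>0.3\ \text{ for }t\le\tfrac25.
\end{equation}
Let $\varphi(t)=\log P(d_2)$. By concavity $\varphi/\e$ increases in $t$, so in the same way
\begin{equation}\label{eq:phival}
\varphi>0.0458\,\e\ \text{ for }t\ge\tfrac13,\qquad\varphi>0.0858\,\e\ \text{ for }t\ge\tfrac25.
\end{equation}
The function $K(y)=-\cos\min\{\sqrt y,\pi\}$ is concave and nondecreasing, and $\cos\xi\le K((\xi-\pi)^2)$. Hence
\begin{equation}\label{eq:K}
h(v)\le K\big(2v-2\pi m\sqrt{2v}+\pi^2\big),\qquad m=\E|X|=\sqrt{\frac{\sin\pi t}{\pi t}}\ge\sqrt{\frac2\pi}.
\end{equation}
Note that the argument of $K$ is convex in $v$.

\begin{lemma}\label{lm:tail}
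Let $\tau=\min\{t,\frac14\}$. Then $|h(v)|\le1-5\tau^2$ for all $v\ge z$.
\end{lemma}

\begin{proof}
Let $A=T_{1-t}^{\,t}$. It has the unimodal density $f(x)=px^{p-2}e^{-x^p}/\Gamma(1-t)$ on $(0,\infty)$, mean $1/\Gamma(1-t)$, and second moment $\sigma^2=\Gamma(1+t)/\Gamma(1-t)$. We have $h(v)=\E\cos(uA)$ with $u=\sqrt{2v}/\sigma$.

\smallskip\noindent\emph{Step 1: $u\ge\frac92$.}
Let $M=\max f=p\,\e^\e e^{-\e}/\Gamma(1-t)$. If $\gamma$ is Euler's constant, then $\Gamma(1-t)\ge e^{\gamma t}$, so $M\le b(t)/t$ with $b(t)=\e^\e e^{-\e-\gamma t}$. Both $b(t)$ and $b(t)/t$ are log-convex. Moreover $b(0)$ and $b(\frac14)$ are less than $\frac38$, and $b(\frac12)<\frac34$. Hence $M\le3/(8\tau)$.

The sets $\{f>y\}$ are intervals, whose lengths $l(y)$ satisfy $\int_0^Ml=1$. The function $\Lambda(\xi)=\sin\min\{\xi,\frac\pi2\}$ is concave on $[0,\infty)$, and $u/(2M)\ge6\tau$. Therefore
\[
|h(v)|\le\frac2u\int_0^M\Lambda\Big(\frac{ul(y)}2\Big)\dd y\le\frac{2M}u\Lambda\Big(\frac u{2M}\Big)\le\frac{\sin6\tau}{6\tau}\le1-6\tau^2+\tfrac{54}5\tau^4\le1-5\tau^2.
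\]

\noindent\emph{Step 2: the upper bound for $u\le\frac92$.}
We have $v\ge z>1$. At $v=1$, the argument of $K$ in \eqref{eq:K} is at most $2-4\sqrt\pi+\pi^2<5$. At $u=\frac92$ it equals
\[
\pi^2-\frac{9\pi-\frac{81}4\Gamma(1+t)}{\Gamma(1-t)}\le\pi^2-\frac{9\pi-\frac{81}4}{\sqrt\pi}<5.35.
\]
Thus $h(v)\le K(5.35)<0.68<1-5\tau^2$.

\smallskip\noindent\emph{Step 3: the lower bound for $u\le\frac92$.}
Let $\omega=2\pi\tau\le\frac\pi2$ and $\chi(\xi)=(1-(\xi-\pi)^2/\omega^2)_+$. Since $(1-\cos y)/y^2$ decreases on $(0,\pi]$, we have $1+\cos\xi\ge(1-\cos\omega)(1-\chi(\xi))$ for $0\le\xi\le\frac{5\pi}2$. Hence
\begin{equation}\label{eq:neg}
1+h(v)\ge(1-\cos\omega)\big(1-\E\chi(uA)-\mathbb P\{A>\tfrac{5\pi}9\}\big).
\end{equation}
By the Cauchy--Schwarz inequality, $(\E\chi(uA))^2\le\int xf(x)^2\dd x\cdot\int\chi(\xi)^2\xi^{-1}\dd\xi$, whatever the value of $u$. The duplication formula gives
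\[
\int_0^\infty xf(x)^2\dd x=\frac1{4t}\cdot\frac{\Gamma(\frac32-t)}{\Gamma(\frac32)\Gamma(1-t)}\le\frac1{4t}\,e^{-0.613t-0.355t^2}.
\]
Indeed, the logarithm of the gamma ratio vanishes at $0$, has derivative $2\log2-2$ there, and has second derivative at most $\frac{\pi^2}3-4$. Also,
\[
\int_0^\infty\frac{\chi(\xi)^2}\xi\dd\xi=2\tau\int_{-1}^1\frac{(1-w^2)^2}{1-4\tau^2w^2}\dd w\le\frac{32\tau}{15}\Big(1+\frac{16}{21}\tau^2\Big).
\]
It follows that $\E\chi(uA)\le0.7303\sqrt{\tau p}\,e^{-\tau/4}$. As $T_{1-t}$ is stochastically smaller than $T_1$, the probability in \eqref{eq:neg} is at most $\exp(-(5\pi/9)^p)$.

The sum of these two bounds is at most $0.731e^{-\tau/4}$. For $p\ge4$ this holds because $\tau p=1$ and the second bound is below $10^{-4}$. For $2\le p\le4$, replace $\sqrt{p/4}$ by the larger number $(p+4)/8$; the sum becomes convex in $p$, and it suffices to check $p=2$ and $p=4$. Thus
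\[
\frac{1+h(v)}{\tau^2}\ge\frac{2\sin^2\pi\tau}{\tau^2}\big(1-0.731e^{-\tau/4}\big).
\]
The right-hand side is log-concave in $\tau$. It exceeds $5.3$ at $0+$ and $5.01$ at $\frac14$, so it is at least $5$.
\end{proof}

We can now prove the analogue of Haagerup's integral inequality. Define
\[
F(s)=\frac1{2\sqrt{\pi s}}\int_0^\infty\frac{1-|h(v)|^s}{v^{3/2}}\dd v,\qquad\text{so that}\quad F(2)=P(d_2)=e^{\varphi}.
\]

\begin{lemma}\label{lm:F}
For every $s>2$ we have $F(s)>\min\{1,F(2)\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:layer}, $F(s)=1+U(s)-I(s)$, where now
\[
U(s)=\int(R-1)\dd\nu_s,\qquad I(s)=\frac1{2\sqrt{\pi s}}\int_z^\infty\frac{|h|^s}{v^{3/2}}\dd v.
\]
Let $\ell=-\log(1-5\tau^2)$. Then $\ell\le\log\frac{16}{11}=0.37469\ldots$, with equality for $t\ge\frac14$. Lemma \ref{lm:tail} gives
\begin{equation}\label{eq:I}
I(s)\le\sqrt{2/s}\,e^{-\ell(s-2)}I(2).
\end{equation}

Suppose first that $t\ge\frac13$, so that $\eta\le\frac12$. With $N=s/\eta$, \eqref{eq:R} and Watson's inequality give
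\begin{gather*}
U(s)\ge\frac{\sqrt N\,\Gamma(N)}{\Gamma(N+1/2)}-1\ge\sqrt{1+\frac\eta{4s}}-1\ge\frac{0.123\,\eta}s,\\
U(2)\le\eta\int\frac{e^\lambda-1-\lambda}{2\lambda}\dd\nu_2=\frac{3-2\sqrt2}2\,\eta<0.086\,\eta.
\end{gather*}
By \eqref{eq:etaX} and \eqref{eq:phival}, used separately for $t\le\frac25$ and $t\ge\frac25$, we have $F(2)-1\ge\varphi>0.027\eta$. Thus $I(2)<0.059\eta$. Since $\ell>\frac14$, \eqref{eq:I} gives $I(s)\le\frac2sI(2)<U(s)$, as required.

From now on let $t\le\frac13$, and put $D=(1-F(2))_+$. We know that $I(2)\le U(2)+D$ and want to show that $I(s)<U(s)+D$. By \eqref{eq:I}, it is enough that $\sqrt s\,e^{\ell s}(U(s)+D)$ has positive derivative for $s\ge2$. As $U'(s)=\int(\frac1{2s}-\lambda)(R-1)\dd\nu_s$, this means
\begin{equation}\label{eq:der}
\int\Big(\lambda-\ell-\frac1s\Big)(R-1)\dd\nu_s<\Big(\ell+\frac1{2s}\Big)D.
\end{equation}
Write $R(\lambda)=1+\frac{\eta\lambda}4+r(\lambda)$. The upper bound in \eqref{eq:R} gives $r(\lambda)\le\kappa\lambda^2$ with $\kappa=\frac1{24}-\frac{\eta^2}{32}$. The lower bound gives $r\ge0$ on $(0,1]$, because
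\[
\frac y{1-e^{-y}}\ge1+\frac y2+\frac{y^2}{12}-\frac{y^4}{720}\ge\Big(1+\frac y4\Big)^2,\qquad0<y\le1.
\]
Since $\ell+\frac1s<1$, the left-hand side of \eqref{eq:der} is therefore at most
\[
\frac{\eta(1-2s\ell)}{16s^2}+\frac{3\kappa}{4s^3}\,k(1+s\ell),\qquad\text{where}\quad k(b)=\E(T_{5/2}-b)_+.
\]
After multiplication by $s$, this bound decreases in $s$, while the right-hand side of \eqref{eq:der} does not. So we only need to compare them at $s=2$. With $w=4\ell\in(0,\frac32)$, the goal becomes
\begin{equation}\label{eq:goal}
\eta(1-w)+6\kappa\,k\big(1+\tfrac w2\big)<16(1+w)D.
\end{equation}
The function $k$ is convex and decreasing. From $k(b)=(\frac52-b)\mathbb P\{T_{5/2}>b\}+b^{5/2}e^{-b}/\Gamma(\frac52)$ we find $k(1)=1.550\ldots$ and $k(1.749)=0.997\ldots$.

\smallskip\noindent$\bullet$ Let $\frac14\le t\le\frac13$. Then $w>1.4987$ and $\eta>0.4339$. Hence $\eta(w-1)>0.216$, whereas $6\kappa<0.215$ and $k(1+\frac w2)<1$. The left-hand side of \eqref{eq:goal} is negative.

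\smallskip\noindent$\bullet$ Let $t\le\frac14$. Then $0.54<\eta\le\frac23$ and $6\kappa<0.2$. For fixed $\eta$, the left-hand side of \eqref{eq:goal} is convex in $w$. It is at most $0.98$ at $w=0$ and at most $-0.07$ at $w=\frac32$, so it is at most $0.98-0.7w$. It remains to show that
\[
(1+w)(0.7+16D)>1.68.
\]
Put $y=1-4t\in[0,1]$. The series of the logarithm gives $w\ge1.25(1-y)^2+0.19(1-y)^4$. Since $\varphi(\frac14)=0$, $\varphi'(\frac14)=\log2+\frac\pi2-2>0.26$ and $\varphi''\le-\frac{\pi^2}6$, we have $-\varphi\ge\xi$, where $\xi=0.26\,\frac y4+0.82\,\frac{y^2}{16}$. Hence $16D\ge16(\xi-\xi^2/2)\ge1.04y+0.7y^2$. Multiplying out,
\begin{align*}
(1+w)(0.7+16D)&\ge1.708+0.2556y-0.0094y^2-0.3284y^3+1.0156y^4-0.3344y^5\\
&\ge1.708+0.24y-0.33y^3+0.68y^4\ge1.708.\qedhere
\end{align*}
\end{proof}

\subsection{Proof of Proposition \ref{prop:proj}}
Write $P_*=\min\{1,P(d_2)\}$.

\subsubsection{No coordinate dominates}
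Let $x_1\le\frac12$. Inequality \eqref{eq:amgm} holds for $Z=X$ as well, so by Lemma \ref{lm:F},
\[
P(x)\ge x_0+\sum_{j\ge1:\,x_j>0}x_jF(1/x_j)\ge P_*.
\]
The second inequality is strict if $0<x_j<\frac12$ for some $j\ge1$. Apart from $0$ and $d_2$, this leaves only $x=(\frac12,0,\dots)$. There the first inequality is strict, as $h(v/2)^2$ and $e^{-v}$ are different functions.

\subsubsection{One coordinate dominates}
Let $\alpha=x_1>\frac12$ and $\beta=1-\alpha$. By Lemma \ref{lm:BL},
\[
\log P(x)\ge\varphi+\tfrac\e2\big(\log2-\theta(\beta)\big).
\]
We have $\theta(0.3)<\log2$, $\theta(0.415)<0.781$ and $\theta(\frac12)<0.847$. The first bound gives $P(x)>P(d_2)$ if $\beta\le0.3$. By \eqref{eq:phival}, the other two give $P(x)>1$ if $t\ge\frac13$ and $\beta\le0.415$, and also if $t\ge\frac25$. Lemma \ref{lm:split} applies in both remaining ranges.

\smallskip\noindent$\bullet$ If $\frac13\le t\le\frac25$ and $\beta>0.415$, then $\alpha/\beta<1.41<1/\rho$ by \eqref{eq:etaval}.

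\smallskip\noindent$\bullet$ If $t\le\frac13$ and $\beta>0.3$, then $m>0.909$. The argument of $K$ in \eqref{eq:K} is then less than $\frac{\pi^2}4$ at $v=2$ and at $v=5$. So $h<0$ on $[2,5]$, and $z<2$. Also $z/\rho>1.2/0.567>2$. Hence $h\le0$ on $[z,5]$, and $\alpha z/\beta<\frac{14}3<5$.

\smallskip
Now square the identity $H(\beta v)-H(\alpha v)=\int_0^\infty\mathbf 1_{\{\beta v<V(\lambda)\le\alpha v\}}e^{-\lambda}\dd\lambda$ and integrate in $v$:
\[
\int_0^\infty\frac{(H(\beta v)-H(\alpha v))^2}{v^{3/2}}\dd v
=4\iint_{0<\lambda<\lambda'}\Big(R(\lambda')\sqrt{\frac\alpha{\lambda'}}-R(\lambda)\sqrt{\frac\beta\lambda}\Big)_+e^{-\lambda-\lambda'}\dd\lambda\dd\lambda'.
\]
The same formula holds with $e^{-v}$ in place of $H(v)$ and $1$ in place of $R$. Since $R(\lambda')\ge R(\lambda)>1$, Lemma \ref{lm:split} gives
\[
\frac1{2\sqrt\pi}\int_0^\infty\frac{(\psi(v)-h(\alpha v))^2}{v^{3/2}}\dd v>\frac1{2\sqrt\pi}\int_0^\infty\frac{(e^{-\beta v}-e^{-\alpha v})^2}{v^{3/2}}\dd v=2-\sqrt{2\alpha}-\sqrt{2\beta}\ge0.
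\]
The previous case gives $P(x')\ge P_*$. By \eqref{eq:split} and $P_*\le1$,
\[
2P(x)>\sqrt{2\alpha}\,P(d_2)+\sqrt{2\beta}\,P(x')+\big(2-\sqrt{2\alpha}-\sqrt{2\beta}\big)\ge2P_*.
\]
This proves Proposition \ref{prop:proj} and Theorem \ref{thm:proj}.\qed

\section{Exact extremizers in large dimensions}

We prove Theorems \ref{thm:sec} and \ref{thm:proj-n} together. For sections put $J=1-S$, $t_*=t_0$ and $\mathrm d\mu=v^{-1/2}\,\mathrm dv/\sqrt\pi$. For projections put $J=P-1$, $t_*=\frac14$ and $\mathrm d\mu=v^{-3/2}\,\mathrm dv/(2\sqrt\pi)$. In both cases the task is to minimize
\[
J(x)=\int_0^\infty\big(e^{-v}-\Pi_x(v)\big)\dd\mu(v)\qquad\text{over}\quad\K_n=\{x\in\K:x_1+\dots+x_n=1\}.
\]
For $t\le t_*$, the point $d_2$ is a minimizer by Theorems \ref{thm:BE} and \ref{thm:proj}; the endpoints $p=\infty$ and $q=1$ are the theorems of Ball and Szarek. Below, $C$ denotes absolute constants.

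\subsection{Near the diagonal}

\begin{lemma}\label{lm:diag}
There is $x_*>0$ with the following property. If $\frac1{30}\le t<\frac12$ and a minimizer $x$ of $J$ on $\K_n$ has $x_1\le x_*$, then $x=d_n$.
\end{lemma}

\begin{proof}
Suppose that $x_1>x_n$. Regard $J$ as a symmetric function of $x_1,\dots,x_n\ge0$, and let $\Pi^\circ(v)=\prod_{1<j<n}h(x_jv)$. By \eqref{eq:decay} and concavity of the logarithm, $|\Pi^\circ(v)|\le(1+cx_1v)^{1-1/(2x_1)}$. For small $x_1$ we may thus differentiate under the integral sign:
\[
(\partial_1-\partial_n)J=\int_0^\infty\big[\delta(x_1v)h(x_nv)-\delta(x_nv)h(x_1v)\big]\Pi^\circ(v)\,v\dd\mu(v).
\]
On $[0,1]\subset[0,z)$ we have $\delta=(L'-1)h$ and $L''\ge\eta$. So for $v\le1/x_1$ the integrand is at least $\eta(x_1-x_n)v^2\Pi_x(v)$, and $\Pi_x(v)\ge(1-v)_+$. For every $v$, the bracket has modulus at most $\eta(x_1-x_n)v(1+2v)$ by \eqref{eq:delta}. Therefore
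\[
\frac{(\partial_1-\partial_n)J}{\eta(x_1-x_n)}\ge\int_0^1v^2(1-v)\dd\mu(v)-\frac3{x_1^4}\int_1^\infty w^3(1+cw)^{1-1/(2x_1)}\dd w.
\]
The last term tends to $0$ as $x_1\to0$. For small $x_1$, moving mass from $x_1$ to $x_n$ thus decreases $J$, a contradiction.
\end{proof}

\begin{lemma}\label{lm:dn}
Let $n\ge12$. Then $|J(d_n)|\le C\e/n$ for $\frac1{30}\le t<\frac12$, and $|\partial_tJ(d_n)|\le C/n$ for $\frac1{30}\le t\le\frac13$.
\end{lemma}

\begin{proof}
By \eqref{eq:decay}, both $|h(v/n)|^{n-1}$ and $e^{-(n-1)v/n}$ are at most $(1+cv/n)^{-n/3}\le(1+cv/12)^{-4}$. So \eqref{eq:delta} gives
\[
|h(v/n)^n-e^{-v}|\le\frac{\eta v^2}{2n}(1+cv/12)^{-4}.
\]
The first claim follows by integration, as $\eta\le2\e$. The second follows in the same way once we know that $|\partial_th(v)|\le Cv^2$. To see this, write $h(v)=1-v+\E\Phi(\sqrt{2v}\,Z)$ with $\Phi(y)=\cos y-1+y^2/2$. Express $|Z|$ through its gamma variable, differentiate under the integral sign, and use $|\Phi(y)|+|y\Phi'(y)|\le y^4$.
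\end{proof}

\subsection{Near the two-coordinate direction}

\begin{lemma}\label{lm:two}
If $(t,x)$ is close enough to $(t_*,d_2)$ and $x\ne d_2$, then $J(x)>J(d_2)$.
\end{lemma}

\begin{proof}
Let $r=1-x_1-x_2$ and $\psi(v)=e^{-x_0v}\prod_{j\ge3}h(x_jv)$. Then
\[
J(x)=\int\big(e^{-v}-h(x_1v)h(x_2v)\big)\dd\mu+\int h(x_1v)h(x_2v)\big(1-\psi(v)\big)\dd\mu.
\]
With $b=\|(\sqrt{x_1},\sqrt{x_2})\|_p$, the first integral is $1-1/(Gb)$ for sections and $b/g-1$ for projections. We have $b\ge2^{-\e/2}\sqrt{1-r}$, with equality only if $x_1=x_2$. This settles the case $r=0$. As $J(d_2)=0$ at $t_*$, it also shows that the first integral is at least $J(d_2)-(\frac12+o(1))r$ when $(t,x)\to(t_*,d_2)$.

Next, $0\le1-\psi(v)\le rv$ and $1-\psi(v)=rv+O(r^2v^2)$. By \eqref{eq:decay} and dominated convergence, the second integral is $(\kappa_*+o(1))r$, where $\kappa_*=\int h(v/2)^2v\dd\mu$ at $t=t_*$. We compute it with Plancherel's theorem. For projections,
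\[
\kappa_*=\sqrt\pi\int f_X^2=\frac{\sqrt\pi\,\Gamma(5/4)^{3/2}}{2^{1/4}\,\Gamma(3/4)^{5/2}}=0.77\ldots.
\]
For sections, using $S(d_2)=1$ at $t_0$,
\[
\kappa_*=\frac{\int(f_Y')^2}{\int f_Y^2}=\frac{4^{t_0}p_0\,\Gamma(2-t_0)\Gamma(1+3t_0)}{12\,\Gamma(1+t_0)^2}>1.
\]
In both cases $\kappa_*>\frac12$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:sec} and \ref{thm:proj-n}}
We first show that, for all large $n$ and all $t\in[t_*,\frac12)$, every minimizer on $\K_n$ is $d_2$ or $d_n$. Otherwise there are other minimizers $x$, with parameters $t$, along a sequence $n\to\infty$. By Lemmas \ref{lm:diag} and \ref{lm:dn}, they satisfy
\begin{equation}\label{eq:bad}
x_1>x_*,\qquad J(x)\le J(d_n)\le C\e/n.
\end{equation}
Pass to a subsequence along which $(t,x)\to(\bar t,\bar x)$, so that $\bar x\neq0$.

If $\bar t<\frac12$, then $J\le0$ at $(\bar t,\bar x)$ by continuity. Propositions \ref{prop:sec} and \ref{prop:proj} force $(\bar t,\bar x)=(t_*,d_2)$, and Lemma \ref{lm:two} contradicts minimality. If $\bar t=\frac12$, we combine Lemma \ref{lm:BL}, the inequality $\theta(1-x_1)\le1-x_1^2/2$ and \eqref{eq:half}. They give $J(x)\ge\e x_*^2/4-O(\e^2)$, which contradicts \eqref{eq:bad}.

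It remains to compare $d_2$ with $d_n$. Let $j(t)=J(d_2)$. By the strict concavity noted after \eqref{eq:half}, there are $t_1\in(t_*,\frac13)$ and $c_1>0$ such that $j'\ge c_1$ on $[t_*,t_1]$ and $j\ge c_1\e$ on $[t_1,\frac12)$. By Lemma \ref{lm:dn}, for large $n$ the difference $J(d_2)-J(d_n)$ has derivative at least $c_1/2$ on $[t_*,t_1]$ and is positive on $[t_1,\frac12)$. At $t_*$ it equals $-J(d_n)$, which lies in $[-C/n,0)$ by Lemma \ref{lm:dn} and Propositions \ref{prop:sec} and \ref{prop:proj}.

The difference therefore has exactly one zero $t_n$ in $[t_*,\frac12)$, and $0<t_n-t_*=O(1/n)$. The unique minimizer is $d_2$ for $t_*\le t<t_n$ and $d_n$ for $t_n<t<\frac12$. The two theorems follow with $p_0(n)=1/t_n$ for sections and $q_0(n)=1/(1-t_n)$ for projections.\qed

\end{document}
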